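\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lc}{\left(}
\newcommand{\rc}{\right)}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the heat kernel estimates on Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian heat kernel estimates of Li and Wang on Ricci shrinkers, with no curvature assumption. The Nash entropy factor and the Gaussian factor with constant $4+\ep$ are obtained together, by applying the semigroup property once and absorbing an error term. The argument needs no point selection, no mean value inequality and no volume lower bound.
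\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g,f)$ be a Ricci shrinker. Thus $g$ is complete and, after a constant is added to $f$,
\begin{align}\label{E101}
Rc+\Hess f=\frac12 g,\qquad R+|\na f|^2=f.
\end{align}
We denote by $p$ a minimum point of $f$ and by $\bmu:=\log\int_M(4\pi)^{-\frac n2}e^{-f}\,dV$ the entropy. The shrinker generates a self-similar Ricci flow $(M,g(t))_{t<1}$ with $g(0)=g$, called its associated Ricci flow.

Since no curvature bound is assumed, the usual theory of the heat equation along a Ricci flow does not apply directly. Li and Wang \cite{LW20} constructed the heat kernel $H(x,t,y,s)$ of the associated flow and extended Perelman's basic estimates \cite{Pe02} to it. For closed Ricci flows, Bamler \cite{Bam20} then proved a Gaussian upper bound in terms of the pointed Nash entropy $\NN$ (cf. Definition \ref{def:nash}). His Gaussian is based at an $H_n$-center of $(x,t)$, that is, at a point $(z,s)$ with
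\begin{align}\label{E102}
\int_M d_s^2(z,\cdot)\,dv_{x,t;s}\le H_n(t-s).
\end{align}
Here $dv_{x,t;s}:=H(x,t,\cdot,s)\,dV_s$ and $H_n:=(n-1)\pi^2/2+4$. In \cite{LW23}, Li and Wang established such a bound on all Ricci shrinkers and lowered Bamler's constant $8+\ep$ to $4+\ep$. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.3]{LW23}, which reads as follows.

\begin{thm}[\textbf{Heat kernel estimates}]\label{thm:101}
The Ricci flow associated with a Ricci shrinker $(M^n,g,f)$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Suppose $\bmu\ge -A$ and $\delta\in(0,1)$. If $-\delta^{-1}\le s<t\le 1-\delta$ and $d_t(p,x)\le\delta^{-1}$, then for all $y\in M$,
\begin{align}\label{E103}
\frac{C^{-1}}{(t-s)^{\frac n2}}\exp\lc-\frac{C d_s^2(x,y)}{t-s}\rc\le H(x,t,y,s)\le\frac{C}{(t-s)^{\frac n2}}\exp\lc-\frac{d_s^2(x,y)}{C(t-s)}\rc,
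\end{align}
where $C=C(n,A,\delta)>1$.

\item If $\ep>0$, $s<t<1$, $x,y\in M$ and $(z,s)$ is an $H_n$-center of $(x,t)$, then
\begin{align}\label{E104}
H(x,t,y,s)\le\frac{C(n,\ep)}{(t-s)^{\frac n2}}\exp\lc-\NN_{(x,t)}(t-s)-\frac{d_s^2(z,y)}{(4+\ep)(t-s)}\rc.
\end{align}
\end{enumerate}
\end{thm}

The proof of \eqref{E104} in \cite{LW23} has four stages. The first is the bound without the Gaussian factor, which follows \cite[Theorem 7.1]{Bam20} and uses a volume lower bound near $H_n$-centers. The second is a Gaussian bound on compact sets, based on a distance distortion theorem and the mean value inequality of Bamler--Zhang \cite{BZ17}. The third is an infinite point selection, which has to be kept inside a compact set and yields a global Gaussian bound with a large constant. The fourth improves this constant to $4+\ep$. These stages rely on the monotonicity of the variance and on Bamler's sharp gradient estimate, both of which must first be extended to shrinkers.

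Among later works, Fang--Li \cite[Theorem 2.15]{FL25} obtain the constant $4+\ep$ for closed flows, and Koirala \cite{Ko26} proves Gaussian bounds for the measure $v_{x,t;s}$ by isoperimetry. Wang--Wang \cite{WW26} prove complementary pointwise bounds on shrinkers in terms of $\bmu$ and $f$.

We replace the four stages by a single step. It gives the following estimate, in which no center appears and from which both upper bounds in Theorem \ref{thm:101} follow in a few lines.

\begin{thm}[\textbf{Gaussian bound by the mean distance}]\label{thm:102}
On the Ricci flow associated with a Ricci shrinker, for all $\ep>0$, $s<t<1$ and $x,y\in M$,
\begin{align}\label{E105}
H(x,t,y,s)\le\frac{C(n,\ep)}{(t-s)^{\frac n2}}\exp\lc-\NN_{(x,t)}(t-s)-\frac{D_y^2}{(4+\ep)(t-s)}\rc,
\end{align}
where $D_y:=\int_M d_s(y,\cdot)\,dv_{x,t;s}$.
\end{thm}

The advantage of $D_y$ is that, as a function of $(x,t)$, it is a $1$-Lipschitz heat solution. To prove \eqref{E105}, we replace $H(\cdot,\cdot,y,s)$ by a solution $u$ with bounded initial data of mass one, and let $Z$ be the best constant in the desired bound for $u$. Gaussian concentration shows at once that $Z<\infty$, which removes the difficulty at spatial infinity. We then write $u(x,t)$ as an integral over the middle time-slice and split the integral according to the size of the kernel. Where the kernel is small, we use that $u$ has mass at most one. Where it is large, we use the definition of $Z$ and Chebyshev's inequality. This gives $Z\le C(n,\ep)+Z/2$.

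The idea of improving an a priori constant by a factor of two comes from \cite[Theorem 7.1]{Bam20}, where it is applied to the bound without the Gaussian factor. The use of bounded Lipschitz weights goes back to Davies \cite{Dav89}. The properties of the Nash entropy that we need are due to Hein--Naber \cite{HN14} and Bamler \cite{Bam20} for closed flows, and to \cite{LW23} for shrinkers. We prove them here, so that no result of \cite{LW23} or \cite{Bam20} is assumed. What we quote are the Bakry--\'Emery inequalities and the foundational results of \cite{LW20}, on which \cite{LW23} also rests.

Section 2 states the quoted results. Section 3 deals with the Nash entropy. In Section 4 we prove Theorems \ref{thm:102} and \ref{thm:101}, and then recover \cite[Theorem 1.1]{LW23} as a corollary.

\section{Preliminaries}

The following facts can be found in \cite[Sections 2 and 3]{LW20}. One has $R\ge0$, so $|\na f|^2\le f$ and $\sqrt f$ is $\frac12$-Lipschitz. Moreover, $f(p)\le n/2$. The associated flow is
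\begin{align*}
g(t)=(1-t)(\psi^t)^*g,\qquad \partial_t\psi^t=\frac{\na f(\psi^t)}{1-t},\qquad \psi^0=\mathrm{id},
\end{align*}
and $\psi^t(p)=p$. We set $\square:=\partial_t-\Delta$ and $\square^*:=-\partial_t-\Delta+R$.

By \cite[Lemma 3]{LW20}, there are smooth cutoff functions $\phi^r:M\times(-\infty,1)\to[0,1]$, $r\ge1$, which have compact support over compact time intervals, increase to $1$ as $r\to\infty$, and satisfy
\begin{align}\label{E201}
|\na\phi^r|^2\le C(n)r^{-1}\phi^r,\qquad|\square\phi^r|\le C(n)r^{-1}.
\end{align}

The heat kernel \cite[Theorem 7]{LW20} is smooth and positive, solves $\square H=0$ in $(x,t)$ and $\square^*H=0$ in $(y,s)$, and satisfies
\begin{align}\label{E202}
\int_M H(x,t,y,s)\,dV_s(y)=1,\qquad\int_M H(x,t,y,s)\,dV_t(x)\le1.
\end{align}
For a bounded function $\varphi$, the unique bounded heat solution with value $\varphi$ at time $s$ is $P_{s,t}\varphi(x):=\int_M\varphi\,dv_{x,t;s}$, and $P_{s,t}=P_{\sigma,t}P_{s,\sigma}$ for $s<\sigma<t$. By the maximum principle \cite[Theorem 6]{LW20}, a bounded smooth function $u$ on $M\times[s,t]$ satisfies
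\begin{align}\label{E203}
u(\cdot,t)\le P_{s,t}\big(u(\cdot,s)\big)\qquad\text{if }\ \square u\le0.
\end{align}

We also need three pointwise estimates. The last two are the shrinker versions of Perelman's inequalities in \cite[Section 9]{Pe02}.

\begin{thm}[Theorems 15, 16 and 21 of \cite{LW20}]\label{thm:201}
Fix $(x,t)$, set $\tau=t-s$, and define $b=b_{(x,t)}(y,s)$ by $H(x,t,y,s)=(4\pi\tau)^{-\frac n2}e^{-b}$. Then
\begin{align}
&b\ge\bmu,\label{E204}\\
&b(y,s)\le\frac1{2\sqrt\tau}\int_s^t\sqrt{t-\sigma}\,\big(|\gamma'(\sigma)|_\sigma^2+R(\gamma(\sigma),\sigma)\big)\,d\sigma,\label{E205}\\
&Q:=\tau(2\Delta b-|\na b|^2+R)+b-n\le0.\label{E206}
\end{align}
In \eqref{E205}, $\gamma$ is any smooth curve with $\gamma(s)=y$ and $\gamma(t)=x$.
\end{thm}

Finally, we record the Bakry--\'Emery inequalities. For closed Ricci flows, see \cite{HN14} and \cite{CK26}.

\begin{lem}\label{lem:201}
Let $s<t<1$, $\tau=t-s$ and $P=P_{s,t}$. For any bounded Lipschitz function $\varphi$ on $(M,g(s))$,
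\begin{align}
&|\na P\varphi|^2\le P|\na\varphi|^2,\label{E207}\\
&2\tau|\na P\varphi|^2\le P(\varphi^2)-(P\varphi)^2\le2\tau P|\na\varphi|^2,\label{E208}\\
&Pe^{\varphi}\le\exp\big(P\varphi+\tau\Lip(\varphi)^2\big).\label{E209}
\end{align}
\end{lem}

\begin{proof}
By approximation, we may assume $\varphi\in C_c^\infty(M)$. Let $S_T$ be the heat semigroup of $\Delta-\la\na f,\na\cdot\ra$ on the fixed manifold $(M,g)$. The chain rule and the uniqueness of bounded solutions give (cf. \cite[Section 6]{WW26})
\begin{align*}
P\varphi=(S_T\tilde\varphi)\circ\psi^t,\qquad\tilde\varphi:=\varphi\circ(\psi^s)^{-1},\qquad e^T=\frac{1-s}{1-t}.
\end{align*}
Since $g$ is complete and $Rc+\Hess f=g/2$, we have by \cite[Theorem 4.7.2]{BGL14}
\begin{gather*}
|\na S_T\tilde\varphi|^2\le e^{-T}S_T|\na\tilde\varphi|^2,\\
2(e^T-1)|\na S_T\tilde\varphi|^2\le S_T(\tilde\varphi^2)-(S_T\tilde\varphi)^2\le2(1-e^{-T})S_T|\na\tilde\varphi|^2.
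\end{gather*}
These are \eqref{E207} and \eqref{E208}, because $(1-t)(e^T-1)=(1-s)(1-e^{-T})=\tau$.

Now set $u(\cdot,\sigma)=\exp\big(P_{s,\sigma}\varphi+(\sigma-s)\Lip(\varphi)^2\big)$. Then $\square u=(\Lip(\varphi)^2-|\na P_{s,\sigma}\varphi|^2)u\ge0$ by \eqref{E207}. Applying \eqref{E203} to $-u$ gives \eqref{E209}.
\end{proof}

\section{Nash entropy}

\begin{defn}\label{def:nash}
With $b$ as in Theorem \ref{thm:201}, the Nash entropy based at $(x,t)$ is
\begin{align*}
\NN_{(x,t)}(\tau):=\int_M b\,dv_{x,t;t-\tau}-\frac n2.
\end{align*}
We also write $\NN_s^*(x,t):=\NN_{(x,t)}(t-s)$.
\end{defn}

We first fix the base point. The next proof is the usual one for closed flows (cf. \cite{HN14}, \cite[Section 5]{Bam20}), carried out with cutoff functions as in \cite{LW23}. All the integrability it requires comes from \eqref{E206}.

\begin{prop}\label{prop:301}
The function $\NN(\tau)=\NN_{(x,t)}(\tau)$ is nonincreasing and $\bmu-\frac n2\le\NN\le0$. Moreover, for $v=v_{x,t;t-\tau}$,
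\begin{align}\label{E301}
\int_M|\na b|^2\,dv\le\frac n{2\tau},\qquad\int_M\lc b-\int_M b\,dv\rc^2dv\le n.
\end{align}
\end{prop}

\begin{proof}
Integration by parts gives
\begin{align}\label{E302}
\int_M Q\phi^r\,dv=\int_M\big(\tau(|\na b|^2+R)+b-n\big)\phi^r\,dv-2\tau\int_M\la\na b,\na\phi^r\ra\,dv.
\end{align}
The left side is nonpositive, and $2|\la\na b,\na\phi^r\ra|\le\frac12|\na b|^2\phi^r+Cr^{-1}$ by \eqref{E201}. Since $b\ge\bmu$ and $R\ge0$, Fatou's lemma yields
\begin{align*}
\int_M\lc\frac\tau2|\na b|^2+\tau R+b\rc dv\le n.
\end{align*}
So the integrals of $|b|$ and $\tau(|\na b|^2+R)$ are at most $C(n,\bmu)$, and $\NN\ge\bmu-\frac n2$ is bounded. Letting $r\to\infty$ in \eqref{E302}, we find that
\begin{align}\label{E303}
\WW(\tau):=\int_M Q\,dv=\tau\int_M(|\na b|^2+R)\,dv+\NN(\tau)-\frac n2
\end{align}
is also bounded.

Set $w=H(x,t,\cdot,\cdot)$. We have the pointwise identities
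\begin{align*}
\square^*(Qw)=-2\tau\left|Rc+\Hess b-\frac g{2\tau}\right|^2w,\qquad\square^*(bw)=\lc|\na b|^2+R-\frac n{2\tau}\rc w.
\end{align*}
The first is \cite[Proposition 9.1]{Pe02}, and the second follows directly from $\square^*w=0$. For $h=Q$ and $h=b$, we integrate
\begin{align*}
\frac d{d\tau}\int_M h\phi^r\,dv=\int_M\phi^r\,\square^*(hw)\,dV-\int_M h\,\square\phi^r\,dv
\end{align*}
over a compact interval of $\tau$ and let $r\to\infty$. The last term is $O(r^{-1})$ by \eqref{E201}. It follows that $\WW$ is nonincreasing, and that $\NN$ is locally absolutely continuous with $(\tau\NN)'=\WW$. As $\NN$ is bounded,
\begin{align*}
\NN(\tau)=\frac1\tau\int_0^\tau\WW(\tau')\,d\tau'.
\end{align*}
Since $\WW$ is nonpositive and nonincreasing, so is $\NN$, and $\WW\le\NN$. By \eqref{E303}, the last inequality implies the first estimate in \eqref{E301}. For the second, apply the upper bound in \eqref{E208} to $\phi^r\min\{b,k\}$, and let $r\to\infty$ and then $k\to\infty$.
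\end{proof}

Next, we vary the base point and prove a weak form of \cite[Theorem 5.9]{Bam20}. We use the truncated entropy of \cite{LW23}, but Lemma \ref{lem:201} takes the place of Bamler's sharp gradient estimate. The relation between \eqref{E208} and \eqref{E305} below is also discussed by Chow--Koirala \cite[Section 5]{CK26}.

\begin{prop}\label{prop:302}
For $s<t<1$, the function $\NN_s^*(\cdot,t)$ is $\sqrt{\frac n{2(t-s)}}$-Lipschitz on $(M,g(t))$. Moreover, for any $\sigma\in(s,t)$,
\begin{align}\label{E304}
\NN_s^*(x,t)\le\int_M\NN_s^*(\cdot,\sigma)\,dv_{x,t;\sigma}.
\end{align}
\end{prop}

\begin{proof}
Set $\tau=t-s$, $v=v_{x,t;s}$, $\chi=\phi^r(\cdot,s)$ and
\begin{align*}
\NN^r(x,t):=\int_M\chi\,b_{(x,t)}(\cdot,s)\,dv-\frac n2.
\end{align*}
By Proposition \ref{prop:301}, $\|b\|_{L^2(v)}\le C(n,\bmu)$. Hence the smooth functions $\NN^r$ are uniformly bounded and converge pointwise to $\NN_s^*$ as $r\to\infty$. In the variables $(x,t)$ we have
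\begin{align*}
\na(bH)=(b-1)\na H,\qquad\square(bH)=\lc|\na\log H|^2-\frac n{2\tau}\rc H.
\end{align*}

Fix $(x,t)$ and regard $\varphi=(b_{(x,t)}(\cdot,s)-1)\chi$ as a fixed function. The first identity says that $\na\NN^r=\na P_{s,t}\varphi$ at $(x,t)$. By \eqref{E207}, \eqref{E301} and \eqref{E201},
\begin{align*}
|\na\NN^r|(x,t)\le\|\na\varphi\|_{L^2(v)}\le\sqrt{\frac n{2\tau}}+C(n,\bmu)r^{-\frac12}.
\end{align*}
The Lipschitz bound follows by letting $r\to\infty$.

For a unit vector $e\in T_xM$ and any $\varphi\in C_c^\infty(M)$, the lower bound in \eqref{E208} gives
\begin{align*}
\lc\int_M\varphi\,\partial_e\log H\,dv\rc^2=(\partial_eP_{s,t}\varphi)^2\le\frac1{2\tau}\int_M\varphi^2\,dv.
\end{align*}
By duality, $\int_M(\partial_e\log H)^2\,dv\le\frac1{2\tau}$. Summing over an orthonormal basis, we get
\begin{align}\label{E305}
\int_M|\na_x\log H|^2\,dv\le\frac n{2\tau}.
\end{align}
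The second identity now gives $\square\NN^r\le\frac n{2\tau}(1-P_{s,t}\chi)$. Therefore,
\begin{align*}
\square\lc\NN^r-\frac n2(1-P_{s,t}\chi)\log\tau\rc\le0.
\end{align*}
We apply \eqref{E203} to this function on $M\times[\sigma,t]$ and let $r\to\infty$. Since $P_{s,t}\chi\to1$, dominated convergence gives \eqref{E304}.
\end{proof}

\section{Heat kernel estimates}

We begin with the main argument. As before, $\tau=t-s$.

\begin{proof}[Proof of Theorem \ref{thm:102}]
Fix $(y,s)$ and $\rho\in(0,1)$, and set $\Lambda=4+\ep$. Choose a smooth function $\varphi\ge0$ supported in $B_s(y,\rho)$ with $\int_M\varphi\,dV_s=1$, and let $h:=\min\{(d_s(y,\cdot)-\rho)_+,\rho^{-1}\}$. On $M\times(s,1)$ we define
\begin{align*}
u:=P_{s,t}\varphi,\qquad D:=P_{s,t}h,\qquad U:=\tau^{-\frac n2}\exp\lc-\NN_s^*-\frac{D^2}{\Lambda\tau}\rc,\qquad Z:=\sup\frac uU.
\end{align*}
On each time-slice, $\int_Mu\,dV_t\le1$ by \eqref{E202}, and $D$ is bounded and $1$-Lipschitz by \eqref{E207}. We will show that $Z\le C(n,\ep)$.

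\medskip
\textbf{Step 1}: \emph{$Z$ is finite.}

Since $h$ vanishes on the support of $\varphi$, we have $\varphi\le\|\varphi\|_\infty e^{-\lambda h}$ for every constant $\lambda\ge0$. By \eqref{E209}, $u\le\|\varphi\|_\infty e^{-\lambda D+\lambda^2\tau}$. Optimizing in $\lambda$ at each point gives $u\le\|\varphi\|_\infty e^{-D^2/(4\tau)}$. As $\NN_s^*\le0$, we obtain $Z\le\|\varphi\|_\infty(1-s)^{\frac n2}<\infty$.

\medskip
For the next two steps, we fix $(x,t)\in M\times(s,1)$ and set
\begin{align*}
\sigma=\frac{s+t}2,\qquad v=v_{x,t;\sigma},\qquad a=\frac{D(x,t)}{\sqrt\tau},\qquad q=1+\frac\ep8.
\end{align*}

\textbf{Step 2}: \emph{We have}
\begin{align}\label{E401}
\|U(\cdot,\sigma)\|_{L^q(v)}\le G(a)U(x,t),\qquad G(a):=2^{\frac n2}\exp\lc\frac q2\lc\sqrt n+\frac{2a}\Lambda\rc^2-\frac{a^2}{2\Lambda}\rc.
\end{align}

Indeed, the elementary inequality $D^2\ge a\sqrt\tau D-a^2\tau/4$ gives
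\begin{align*}
U(\cdot,\sigma)\le\lc\frac2\tau\rc^{\frac n2}\exp\lc\frac{a^2}{2\Lambda}-\Psi\rc,\qquad\Psi:=\NN_s^*(\cdot,\sigma)+\frac{2a}{\Lambda\sqrt\tau}D(\cdot,\sigma).
\end{align*}
The function $\Psi$ is bounded. By Proposition \ref{prop:302} and the identity $\int_MD(\cdot,\sigma)\,dv=D(x,t)$,
\begin{align*}
\Lip(\Psi)\le\frac1{\sqrt\tau}\lc\sqrt n+\frac{2a}\Lambda\rc,\qquad\int_M\Psi\,dv\ge\NN_s^*(x,t)+\frac{2a^2}\Lambda.
\end{align*}
Applying \eqref{E209} to $-q\Psi$ on the interval $[\sigma,t]$, which has length $\tau/2$, we get
\begin{align*}
\|e^{-\Psi}\|_{L^q(v)}\le\exp\lc-\NN_s^*(x,t)-\frac{2a^2}\Lambda+\frac q2\lc\sqrt n+\frac{2a}\Lambda\rc^2\rc.
\end{align*}
Since $U(x,t)=\tau^{-\frac n2}\exp(-\NN_s^*(x,t)-a^2/\Lambda)$, this proves \eqref{E401}.

The coefficient of $a^2$ in $\log G$ is $(4q-\Lambda)/(2\Lambda^2)<0$. Hence $G$ is bounded, and $G(a)\to0$ as $a\to\infty$.

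\medskip
\textbf{Step 3}: \emph{Absorption.}

Write $K=H(x,t,\cdot,\sigma)=(2\pi\tau)^{-\frac n2}e^{-b}$. For a constant $L$ to be chosen, let
\begin{align*}
E:=\{K>e^LU(x,t)\}\subset M.
\end{align*}
We split the integral $u(x,t)=\int_Mu(\cdot,\sigma)K\,dV_\sigma$. On $M\setminus E$ we use the mass bound for $u$. On $E$ we use $u\le ZU$, H\"older's inequality and \eqref{E401}. This gives
\begin{align}\label{E402}
u(x,t)\le e^LU(x,t)+Z\int_EU(\cdot,\sigma)\,dv\le\lc e^L+Z\,G(a)\,v(E)^{1-\frac1q}\rc U(x,t).
\end{align}

On $E$ we have $b<\NN_s^*(x,t)+a^2/\Lambda-L$. On the other hand, the monotonicity in Proposition \ref{prop:301} gives
\begin{align*}
\int_Mb\,dv=\NN_{(x,t)}(\tau/2)+\frac n2\ge\NN_s^*(x,t).
\end{align*}
Therefore, by \eqref{E301} and Chebyshev's inequality,
\begin{align}\label{E403}
v(E)\le\frac n{(L-a^2/\Lambda)^2}\qquad\text{if }\ L>\frac{a^2}\Lambda.
\end{align}

Choose $a_0=a_0(n,\ep)$ such that $G\le\frac12$ on $[a_0,\infty)$. Then choose $L=L(n,\ep)>a_0^2/\Lambda$ such that
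\begin{align*}
(\sup G)\lc\frac n{(L-a_0^2/\Lambda)^2}\rc^{1-\frac1q}\le\frac12.
\end{align*}
Using $v(E)\le1$ if $a\ge a_0$, and \eqref{E403} if $a<a_0$, we see that $G(a)v(E)^{1-\frac1q}\le\frac12$ in both cases. As $(x,t)$ is arbitrary, \eqref{E402} yields $Z\le e^L+Z/2$. By Step 1, $Z\le2e^L$.

\medskip
Finally, let $\rho\to0$ in the inequality $u(x,t)\le2e^LU(x,t)$. Then $u(x,t)\to H(x,t,y,s)$ by continuity, and $D(x,t)\to D_y$ by monotone convergence. This proves \eqref{E105}. In particular, $D_y$ is finite, since $H>0$.
\end{proof}

For the lower bound, we choose the curve in \eqref{E205} by means of the self-similarity. This avoids any distance distortion theorem.

\begin{prop}\label{prop:401}
The lower bound in \eqref{E103} holds with $C=C(n,\delta)$.
\end{prop}

\begin{proof}
Here $C$ denotes constants depending only on $n$ and $\delta$. Note that $\tau\le C$ and $C^{-1}\le1-\sigma\le C$ for $\sigma\in[s,t]$. Set $x'=\psi^t(x)$, $y'=\psi^s(y)$ and $\ell=d(x',y')$, where $d$ is the distance of $g$.

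Since $d(p,x')=d_t(p,x)/\sqrt{1-t}\le C$, we have $f(x')\le C$. The function $f$ is nondecreasing along the curve $\sigma\mapsto\psi^\sigma(x)$, and $|\na f|^2\le f$. So this curve has speed at most $C$ on $[s,t]$, and
\begin{align}\label{E404}
\ell\le d(\psi^s(x),\psi^s(y))+C\tau\le C(d_s(x,y)+\tau).
\end{align}

Let $c:[s,t]\to M$ be a minimizing $g$-geodesic from $y'$ to $x'$, with constant speed $\ell/\tau$. As $\sqrt f$ is $\frac12$-Lipschitz, $f\le C(1+\ell^2)$ along $c$. Define $\gamma$ by $\psi^\sigma(\gamma(\sigma))=c(\sigma)$. Then $\gamma(s)=y$, $\gamma(t)=x$, and by \eqref{E101},
\begin{align*}
|\gamma'|_\sigma^2+R(\gamma,\sigma)&=(1-\sigma)\left|c'-\frac{\na f(c)}{1-\sigma}\right|^2_g+\frac{R_g(c)}{1-\sigma}\\
&\le2(1-\sigma)\frac{\ell^2}{\tau^2}+\frac{2f(c)}{1-\sigma}\le C\lc\frac{\ell^2}{\tau^2}+1\rc.
\end{align*}
It follows from \eqref{E205} and \eqref{E404} that
\begin{align*}
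b_{(x,t)}(y,s)\le C\lc\frac{\ell^2}\tau+\tau\rc\le C\lc\frac{d_s^2(x,y)}\tau+1\rc,
\end{align*}
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:101}]
(ii) Integrating the triangle inequality against $v_{x,t;s}$ and using \eqref{E102}, we get $d_s(z,y)\le D_y+\sqrt{H_n\tau}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\frac{d_s^2(z,y)}{4+\ep}\le\frac{D_y^2}{4+\ep/2}+\frac{H_n\tau}{\ep/2}.
\end{align*}
So \eqref{E104} follows from Theorem \ref{thm:102}, applied with $\ep/2$.

(i) The lower bound is Proposition \ref{prop:401}. Since $\NN\ge-A-\frac n2$, Theorem \ref{thm:102} with $\ep=1$ gives
\begin{align}\label{E405}
H(x,t,y,s)\le C(n,A)\,\tau^{-\frac n2}\exp\lc-\frac{D_y^2}{5\tau}\rc
\end{align}
for all $y$. Comparing this with the lower bound at $y=x$, we find $D_x^2\le C(n,A,\delta)\tau$. The triangle inequality gives $d_s(x,y)\le D_x+D_y$, and hence $D_y^2\ge\frac12d_s^2(x,y)-C(n,A,\delta)\tau$. Substituting this into \eqref{E405} completes the proof.
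\end{proof}

We close by recovering \cite[Theorem 1.1]{LW23}, which was not used above.

\begin{cor}\label{cor:401}
The function $\NN_s^*$ is smooth on $M\times(s,1)$, where it satisfies
\begin{align*}
|\na\NN_s^*|\le\sqrt{\frac n{2(t-s)}},\qquad-\frac n{2(t-s)}\le\square\NN_s^*\le0.
\end{align*}
\end{cor}

\begin{proof}
Set $h_y=\log H(\cdot,\cdot,y,s)$ and $m=1+d_s(p,y)$. We work on compact subsets of $M\times(s,1)$, with constants independent of $y$. By \eqref{E103},
\begin{align*}
-Cm^2\le h_y\le C-C^{-1}m^2.
\end{align*}
By \cite[Lemma 18]{LW20}, a positive heat solution $u\le B$ on $M\times[t_1,t_2]$ satisfies $(t-t_1)|\na\log u|^2\le\log(B/u)$. Together with \eqref{E204}, this gives $|\na h_y|\le Cm$.

Since $\square h_y=|\na h_y|^2$, the interior $L^p$ and Schauder estimates bound each derivative of $h_y$ by a polynomial in $m$. Thus each derivative of $bH$ in $(x,t)$ is at most $Ce^{-m^2/C}$. This is integrable in $y$, because $|B_s(p,r)|_s\le Cr^n$ by \cite[Lemma 2]{LW20}. Hence $\NN_s^*$ is smooth, and differentiation under the integral sign gives
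\begin{align*}
\square\NN_s^*=\int_M|\na_x\log H|^2\,dv_{x,t;s}-\frac n{2(t-s)}.
\end{align*}
The estimates now follow from Proposition \ref{prop:302} and \eqref{E305}.
\end{proof}

\end{document}
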